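\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,url,tikz}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\bsi}{\bar{\sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Identical Khovanov homology from one square of resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Watson's twisting construction preserves integral Khovanov homology. We recover his infinite families and his pairs of prime knots, the latter now for every prime tangle.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Watson \cite{Watson2007} builds a knot from a braid, its inverse and two tangles. He proves that if the tangles are simple and compatible, then adding opposite half twists to them leaves the integral Khovanov homology unchanged.\footnote{This is Lemma 4.2 of \cite{Watson2007}, and its two applications are Theorems 6.1 and 6.2. We follow the numbering of the arXiv version dated January 9, 2007.} This note gives a simpler proof. The two added crossings are far apart, but each becomes a curl once the other is smoothed, just like the two crossings of a Reidemeister type 2 move. This alone is enough to cancel them (lemma \ref{lem:square}).

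Watson's proof compares four long exact sequences, whose grading shifts come from a case analysis of orientations. It treats positive and negative homological degrees separately. Degree zero needs one argument for the torsion and another for the free part, which uses the Jones polynomial \cite{Watson2006} or, in the published version, Lee's spectral sequence (see also \cite{GW2013}). Later results describe the effect of twisting a single band, and can be applied twice. They are due to Lobb \cite{Lobb2014} (full twists, over $\mathbb{C}$, by equivariant homology), to Hedden and Watson \cite{HW2018} (reduced homology over $\bF_2$), and to Wang \cite{Wang2022} (over $\bF_2$, by ribbon concordance maps); see \cite{KLMWZ2024} for an approach by immersed curves.

The proof below works over $\bZ$ in all degrees at once. It never orients a resolved diagram or computes its homology, and its only input is that Reidemeister invariance is local. The square of resolutions and its two split maps are borrowed from the usual proof of invariance under the type 2 move \cite{Khovanov2000,BarNatan2002}. What we add is that they apply to distant crossings, with a count of summands in place of an explicit cancellation.

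Section \ref{Notation} fixes notation and section \ref{Particular} shows the cancellation for one pair of knots. The main result (theorem \ref{thm:main}) is stated in section \ref{Construction} and proved in section \ref{Proof}. It also covers tangles that are not simple, a case raised in \cite[section 6.4]{Watson2007}. In section \ref{Examples} we deduce the pairs of prime knots (theorem \ref{thm:pairs}) and the infinite families (theorem \ref{thm:infinite}), and section \ref{Mutants} concerns mutants. No result of \cite{Watson2006,Watson2007} is used in the proofs.

\section{Notation}\label{Notation}

Diagrams are drawn on $S^2$. Write $[0]$ and $[\infty]$ for the tangles made of two horizontal and two vertical arcs, respectively. Let $\si$ be the one-crossing tangle whose overstrand joins the upper left end to the lower right end, and let $\bsi$ be its mirror image. The 0-resolution of $\si$ is $[0]$ and its 1-resolution is $[\infty]$; for $\bsi$ these are exchanged. Braids are read downwards, and $\si_i$ is $\si$ placed on strands $i$ and $i+1$.

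Let $V=\bZ v_+\oplus\bZ v_-$, with $v_\pm$ in Jones grading $\pm1$, be Khovanov's Frobenius algebra \cite{Khovanov2000}. It has multiplication $m$, unit $v_+$, comultiplication $\Delta$ and counit $\varepsilon$. For an unoriented diagram $D$, let $\sC(D)$ be the complex of the cube of resolutions, in which a state of height $h$ with $k$ circles contributes $V^{\otimes k}[h]\{h\}$. Here $[\cdot]$ and $\{\cdot\}$ raise the homological and Jones gradings. Let $H(D)$ be the homology of $\sC(D)$. If $D$ is oriented, with $n_+$ positive and $n_-$ negative crossings, then its writhe is $w(D)=n_+-n_-$ and
\begin{equation}\label{eq:normal}
Kh(D)=H(D)[-n_-]\{n_+-2n_-\}.
\end{equation}

Let $D_0$ and $D_1$ be the resolutions of $D$ at a crossing $c$. The edges of the cube that change the resolution of $c$ induce the \emph{saddle map}
\[s\colon H(D_0)\to H(D_1)\{1\}.\]
We use the following standard fact. \emph{Reidemeister moves outside a small disc around $c$ change $H(D_0)$ and $H(D_1)$ by isomorphisms that have the same bidegree and commute with $s$.} Indeed, the complex of the tangle outside the disc changes by a homotopy equivalence and a shift, and complexes of tangles glue by tensor product \cite[Theorems 1--3]{BarNatan2005}.

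Call $c$ an \emph{$i$-curl} if such moves turn it into the crossing of a Reidemeister type 1 kink whose loop is split off by the $i$-resolution.

\begin{lemma}\label{lem:curl}
If $c$ is a $1$-curl, then $H(D_1)\cong H(D_0)\otimes V$ and $s$ is split injective. If $c$ is a $0$-curl, then $H(D_0)\cong H(D_1)\otimes V$ and $s$ is split surjective.
\end{lemma}

\begin{proof}
We may assume that $c$ is a kink. Its loop contributes the factor $V$. In the first case $s$ is induced by $\Delta$, and applying $\varepsilon$ to the loop is a left inverse. In the second case $s$ is induced by $m$, and labelling the loop $v_+$ is a right inverse.
\end{proof}

\section{A Particular Example}\label{Particular}

Let $\be=\si_1^{-1}\si_2\si_1^{-2}$ and let $D$ be the closure of $\be\,\si_2\,\be^{-1}\si_2^{-1}$. Two uses of the relation $\si_2\si_1^2\si_2^{-1}=\si_1^{-1}\si_2^2\si_1$ show that this braid is conjugate to $\si_1^{-3}\si_2\si_1^{-1}\si_2^3$, the tabulated braid for $8_9$ \cite{KnotAtlas}.

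Resolve the two crossings outside $\be^{\pm1}$. Two horizontal resolutions give $4_1\#4_1$. In the other three cases the braids cancel: one vertical resolution gives the 2-component unlink, and two give the 3-component unlink. Up to a common shift, the four saddle maps form a complex
\[V^{\otimes2}\longrightarrow\big(Kh(4_1\#4_1)\oplus V^{\otimes3}\big)\{1\}\longrightarrow V^{\otimes2}\{2\}.\]
By lemma \ref{lem:curl}, the first map is split injective and the second is split surjective. Since $V^{\otimes3}\{1\}\cong V^{\otimes2}\oplus V^{\otimes2}\{2\}$, only a copy of $Kh(4_1\#4_1)$ survives. This is why $Kh(8_9)\cong Kh(4_1\#4_1)$; section \ref{Proof} gives the argument in full.

\section{Construction}\label{Construction}

For $\be\in B_3$ and four-ended tangles $T$ and $U$, Watson's link $K=K_\be(T,U)$ is given by the following diagram, in which $\be^{-1}$ is drawn as the reflection of $\be$ in a horizontal line.
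\begin{center}
\begin{tikzpicture}[xscale=0.75,yscale=0.5,thick]
\draw[rounded corners] (3,0) rectangle (4,8);
\draw[rounded corners] (2,-0.4) rectangle (4.4,8.4);
\draw[rounded corners] (1,-0.8) rectangle (4.8,8.8);
\draw[fill=white] (1.6,6.4) rectangle (3.4,7.6);
\draw[fill=white] (0.6,4.4) rectangle (3.4,5.6);
\draw[fill=white] (1.6,2.4) rectangle (3.4,3.6);
\draw[fill=white] (0.6,0.4) rectangle (3.4,1.6);
\node at (2.5,7) {$U$};
\node at (2,5) {$\be$};
\node at (2.5,3) {$T$};
\node at (2,1) {$\be^{-1}$};
\end{tikzpicture}
\end{center}
Thus $K$ is the braid closure of the stack $U,\be,T,\be^{-1}$, with the tangles on strands 2 and 3.

Write $+$ for the horizontal sum of tangles. Let $\widehat T$ be the closure of $T$ that joins its two left ends and joins its two right ends. Then $T+[\infty]$ is $[\infty]$ with $\widehat T$ tied locally into the left strand, and $[\infty]+T$ is the same with the right strand. The tangle $T$ is \emph{simple} if $T+[\infty]$ is isotopic to $[\infty]$ relative to its ends, that is, if $\widehat T$ is the unknot.

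Choose a side of $T$ and a side of $U$, each either left or right, and call these the \emph{twisted sides}. Let $K^\si$ be obtained from $K$ by adding $\si$ on the twisted side of $T$ and $\bsi$ on the twisted side of $U$. Given orientations of $K$ and $K^\si$, the tangles are \emph{compatible} if $w(K^\si)=w(K)$.

\begin{theorem}\label{thm:main}
Let $\be\in B_3$ and let $T$ and $U$ be compatible. Suppose that either
\begin{itemize}
\item[(a)] $T$ and $U$ are simple, or
\item[(b)] no strand of $\be$ joins the twisted side of one tangle to the untwisted side of the other.
\end{itemize}
Then $Kh(K^\si)\cong Kh(K)$ as bigraded abelian groups.
\end{theorem}

Case (a) contains Watson's result, which is stated for the braids $\be_n=\si_1^{-1}\si_2\si_1^{-2n}$ with $n\ge1$, together with its variant for twists on the left.

\section{Proof}\label{Proof}

For a diagram $D$ with two chosen crossings $c_1$ and $c_2$, let $D_{ij}$ be given by the $i$-resolution at $c_1$ and the $j$-resolution at $c_2$. A dot in place of an index leaves that crossing unresolved.

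\begin{lemma}\label{lem:square}
If $c_1$ is a $1$-curl in $D_{\bullet0}$ and $c_2$ is a $0$-curl in $D_{1\bullet}$, then $H(D)\cong H(D_{01})[1]\{1\}$.
\end{lemma}

\begin{proof}
Put $H_{ij}=H(D_{ij})$ and filter $\sC(D)$ by $i+j$. The first page of the resulting spectral sequence is
\[H_{00}\stackrel{f}{\longrightarrow}(H_{01}\oplus H_{10})\{1\}\stackrel{g}{\longrightarrow}H_{11}\{2\},\]
where the components of $f$ and $g$ are the saddle maps, up to sign. By lemma \ref{lem:curl}, applied to the components into and out of $H_{10}$, the map $f$ is split injective and $g$ is split surjective. So only the middle column survives, there is no extension problem, and $H(D)[-1]\cong\ker g/\operatorname{im}f$. The two splittings then give
\begin{equation}\label{eq:split}
(H_{01}\oplus H_{10})\{1\}\cong H_{00}\oplus H(D)[-1]\oplus H_{11}\{2\}.
\end{equation}

Now count summands. Fix a cyclic group $A$ of infinite or prime power order. For a finitely generated bigraded group $G$, let $P(G)$ be the Laurent polynomial whose coefficient of $x^uy^q$ is the number of summands $A$ in the primary decomposition of $G^u_q$. By lemma \ref{lem:curl},
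\[(y+y^{-1})P(H_{00})=P(H_{10})=(y+y^{-1})P(H_{11}).\]
Hence $P(H_{00})=P(H_{11})$ and $yP(H_{10})=P(H_{00})+y^2P(H_{11})$. Thus \eqref{eq:split} reduces to $P(H(D))=xy\,P(H_{01})$. As this holds for every $A$, the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Take $D=K^\si$, with $c_1$ the added crossing $\si$ and $c_2$ the added crossing $\bsi$. Then $D_{01}=K$.

In $D_{1\bullet}$ the crossing $c_1$ is replaced by $[\infty]$. This turns $T$ into two vertical strands, with $\widehat T$ tied into the one on the untwisted side. In case (a) this local knot is trivial. In case (b) slide it up through $\be$; by hypothesis it does not arrive at the twisted side of $U$. Now cancel $\be$ against $\be^{-1}$. Strand 1 closes to a split component, which we move aside, and the two ends of $c_2$ facing away from $U$ are joined by an arc with no crossings. So $c_2$ is a kink whose loop is split off by the resolution $[\infty]$. That is, $c_2$ is a 0-curl in $D_{1\bullet}$. The same argument with the tangles exchanged shows that $c_1$ is a 1-curl in $D_{\bullet0}$.

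Lemma \ref{lem:square} gives $H(K^\si)\cong H(K)[1]\{1\}$. By compatibility, $K^\si$ has one more positive and one more negative crossing than $K$, so the normalization \eqref{eq:normal} removes this shift.
\end{proof}

\section{Examples}\label{Examples}

The rest of the note is classical knot theory: we check compatibility, and show that the knots obtained are distinct.

\subsection{The braids $\be_n$.}
For these braids compatibility is automatic.

\begin{corollary}\label{cor:betan}
If $\widehat T$ and $\widehat U$ are knots, then
\[K_{\be_n}(T,U),\qquad K_{\be_n}(T+\si,\bsi+U),\qquad K_{\be_n}(\si+T,U+\bsi)\]
are knots with identical Khovanov homology.
\end{corollary}

\begin{proof}
The strands of $\be_n$ join the top positions $1,2,3$ to the bottom positions $3,1,2$. The only one that meets both tangles runs from the right side of $U$ to the left side of $T$, so (b) holds for both choices of sides.

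Outside the tangles, $K=K_{\be_n}(T,U)$ consists of four arcs. One joins the right ends of $T$, one joins the left ends of $U$, and two join the left ends of $T$ to the right ends of $U$. So $K$ is a knot, in which $T$ and $U$ are oriented as in their closures. The reflection taking $\be_n$ to $\be_n^{-1}$ then reverses the orientation of every strand, so the signs of their crossings cancel in pairs. Therefore $w(K)=w(\widehat T)+w(\widehat U)$. The twists add kinks of opposite signs to $\widehat T$ and $\widehat U$, so the tangles are compatible and theorem \ref{thm:main} applies.
\end{proof}

For instance, $T$ and $U$ may be the vertical twists $\si_2^{3}$ and $\si_2^{-3}$, which are not simple. This accounts for the pair $12a990$ and $12a1225$, recorded in \cite[section 6.4]{Watson2007} as lying beyond the method used there.

\subsection{Pairs of prime knots.}
A tangle of two arcs is \emph{prime} if it has no local knot and is not rational. Lickorish showed that this holds exactly when its double branched cover is irreducible and boundary irreducible, and that a knot formed by gluing two prime tangles is prime \cite{Lickorish1981}. The next result is \cite[Theorem 6.1]{Watson2007} without the hypothesis that $T$ is simple. As there, the knots are told apart by a reduction to $4_1\#4_1$ and $8_9$.

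\begin{theorem}\label{thm:pairs}
Every prime tangle $T$ is contained in two prime knots that have identical Khovanov homology and different HOMFLYPT polynomials. In particular, their triply-graded homologies differ.
\end{theorem}

\begin{proof}
Rotating $T$ or adding a half twist does not change its homeomorphism type. So we may assume that one arc joins the upper ends and the other joins the lower ends. By corollary \ref{cor:betan},
\[K=K_{\be_1}(T,[0])\qquad\text{and}\qquad K'=K_{\be_1}(T+\si,\bsi)\]
are knots with identical Khovanov homology. Replacing $T$ by $[\infty]$ turns both into the 2-component unlink. Replacing $T$ by $[0]$ turns them into $4_1\#4_1$ and $8_9$, as in section \ref{Particular}.

In both knots the right ends of $T$ are joined outside $T$, so we may orient both with the upper arc of $T$ running left and the lower arc running right. The skein relation for the Conway polynomial $\nabla$ reduces $T$ to $f\cdot[0]+g\cdot[\infty]$ for some $f,g\in\bZ[z]$. Since $\nabla$ vanishes on the unlink, the tabulated values \cite{KnotAtlas} give
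\[\nabla_K=f\cdot(1-z^2)^2,\qquad \nabla_{K'}=f\cdot(1-2z^2-3z^4-z^6).\]
Here $f\ne0$ because $\nabla_K(0)=1$. So the Conway polynomials differ. Hence so do the HOMFLYPT polynomials, and the triply-graded homologies of which they are the Euler characteristics \cite{KR2008}.

It remains to show that the tangle $W$ complementary to $T$, in either knot, is prime. A local knot in $W$ would be a summand of a component of the unlink $W\cup[\infty]$, so there is none. Suppose that $W$ is rational, so that its double branched cover is a solid torus. The Dehn filling corresponding to $[\infty]$ gives $S^1\times S^2$, so its slope is the meridian. The slope corresponding to $[0]$ meets this slope once, so that filling gives $S^3$. This is impossible, since $4_1\#4_1$ and $8_9$ have determinant 25.
\end{proof}

\subsection{Infinite families.}
Write $\si^k$ for the horizontal row of $k$ half twists, with $\si^{-1}=\bsi$. Fix $n\ge1$ and put $K^l=K_{\be_n}(\si^{2l},\si^{-2l})$. The proof of \cite[Theorem 6.2]{Watson2007} separates these knots by $\gcd(l,2n+1)$, citing \cite{LR2006}. That number takes only finitely many values, so we argue directly. Like Kanenobu, who treated $n=1$ \cite{Kanenobu1986}, we use the Alexander module, here in the form of colourings.

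\begin{theorem}\label{thm:infinite}
For each $n\ge1$ the knots $K^l$, $l\in\bZ$, have identical Khovanov homology. As $l$ runs over the primes not dividing $n(n+1)$, they are pairwise distinct.
\end{theorem}

\begin{proof}
The first claim follows from corollary \ref{cor:betan}. For the second, fix a prime $p\nmid n(n+1)$ and choose $t\in\overline{\bF}_p$ with
\begin{equation}\label{eq:t}
n(t-1)^2=t.
\end{equation}
Note that $t\ne0,1$. A \emph{colouring} labels the arcs of an oriented diagram by elements of $\overline{\bF}_p$ so that $x-z=t(y-z)$ at each crossing, where $z$ labels the overstrand and $x,y$ label the arcs on its right and left. The dimension of the space of colourings is an invariant of the oriented knot. We show that for $K^l$ it is 3 if $p\mid l$ and 2 otherwise. Reversing the orientation replaces $t$ by $t^{-1}$, which also satisfies \eqref{eq:t}, so this will prove the theorem.

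Consider a full twist $\si^2$ with its lower strand running right and its upper strand running left. If its lower and upper left ends have colours $x$ and $y$, then crossing it from left to right adds $(t-1)(x-y)$ to both colours. With the opposite orientation, $t$ is replaced by $t^{-1}$.

Orient $K^l$ so that the strands at the top of $\be_n$ run down, down, up, and let their colours be $a,b,c$. Below $\si_1^{-1}\si_2$ the colours are $b,e,d$, where $d=b+t^{-1}(a-b)$ and $e=d+t(c-d)$. By the full twist rule, rotated a quarter turn clockwise, $\si_1^{-2n}$ adds $n(t-1)(b-e)$ to the first two. Using \eqref{eq:t}, the colours $a',b',c'$ at the bottom of $\be_n$ are given by
\begin{gather*}
a'=a-nt(t-1)(c-b),\qquad c'=t^{-1}a+(1-t^{-1})b,\\
c'-b'=n(t-1)(c-b).
\end{gather*}
The diagram of $\be_n^{-1}$ is the reflection of that of $\be_n$ with its orientation reversed. So the same equations hold for the colours at its corresponding ends, which we mark with bars.

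At the level of $U=\si^{-2l}$, whose lower strand runs left, the conditions are
\[\bar a=a,\qquad c-b=\bar c-\bar b=h,\qquad\text{where } h=l(1-t^{-1})(b-\bar b).\]
Thus $a,b,\bar b$ determine all the colours. It follows that $a'=\bar a'$ and $c'-b'=\bar c'-\bar b'=n(t-1)h$. The one remaining condition comes from $T=\si^{2l}$, and says that $n(t-1)h$ equals
\[l(t-1)(\bar b'-b')=l(t-1)(\bar c'-c')=-(t-1)h.\]
Since $p\nmid n+1$, this means $h=0$, that is, $l(b-\bar b)=0$. So the dimension is as claimed.
\end{proof}

\section{A Remark on Mutants}\label{Mutants}

By a flype, $T'=\bsi+T+\si$ is $T$ turned over about its horizontal axis. If $\widehat T$ is a knot, then $\si+T'=T+\si$ and corollary \ref{cor:betan} give
\[Kh\big(K_{\be_n}(T,[0])\big)\cong Kh\big(K_{\be_n}(T+\si,\bsi)\big)\cong Kh\big(K_{\be_n}(T',[0])\big).\]
This is the argument of \cite[section 7]{Watson2007}, which now applies whether or not $T$ is simple. Reduced Khovanov homology over a field is known to be invariant under all mutations of knots \cite{KWZ2026}. For these particular mutations, the isomorphism above holds for the unreduced groups over $\bZ$.

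\end{document}
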